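# The low energy resolvent on manifolds with fibred boundary metrics: a proof from one energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grieser, Talebi and Vertman showed that the low energy resolvent of the Hodge Laplacian of a fibred boundary metric is polyhomogeneous on a blown-up double space. We give a short proof, which includes the leading terms and the splitting with respect to fibre-harmonic forms. A Hardy inequality bounds the inverse uniformly on conormal sections, and this bound generates the expansions. We also correct the exponent stated at the two side faces, which depends on the decay of the $L^2$ harmonic forms.

## 1. Introduction and statement of the main results

### 1.1. The geometric setting

Let $\overline M$ be a compact connected manifold with interior $M$, and let $\phi:\partial M\to B$ be a fibration with closed fibre $F$. Put $b=\dim B$ and $n=b+1$. Let $x\le 1$ be a boundary defining function and $r=1/x$. We consider metrics which, on a collar of the boundary, have the form
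$$g=g_0+h,\qquad g_0=dr^2+r^2\phi^*g_B+g_F .$$
Let $D=d+d^*$ and $\Delta=D^2$ act on sections of $\Lambda\,{}^\phi T^*M$. We study the kernel of
$$R(k)=(\Delta+k^2)^{-1},\qquad 0<k\le k_0,$$
where $k_0$ is arbitrary.

When $F$ is a point, this kernel was described by Guillarmou and Hassell [GH] for functions and by Guillarmou and Sher [GS] for forms. General fibres were treated by Grieser, Talebi and Vertman [GTV], who build on Grieser and Hunsicker [GrH]. Independently, Kottke and Rochon [KR] treated them by way of Dirac operators and without Assumption 1.3 below. Both proofs first construct a Fredholm inverse at $k=0$ in a large pseudodifferential calculus. They then build a second calculus with parameter, and prove its composition theorem on a triple space.

### 1.2. Assumptions and the main theorem

**Assumption 1.1.** $h\in x^2C^\infty(\overline M;S^2\,{}^\phi T^*M)$. (In [GTV] the factor is $x^3$.)

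**Assumption 1.2.** $\phi:(\partial M,\phi^*g_B+g_F)\to(B,g_B)$ is a Riemannian submersion.

The collar then fibres over the end of the cone $C=(0,\infty)_r\times B$. The exterior derivative splits as $d_F+d_C+d_R$ into a vertical part, a horizontal part and a curvature term, see [HHM, §5.3]. Using $g_0$ for adjoints, put
$$D_F=d_F+d_F^*,\qquad \Delta_F=D_F^2,\qquad D_C=d_C+d_C^*.$$
Let $\Pi$ be the fibrewise orthogonal projection onto $\mathscr H=\ker\Delta_F$, and let $\Pi^\perp=1-\Pi$, with range $\mathscr C$.

**Assumption 1.3.** $[D_C,\Pi]=0$.

The radial terms of $D_C$ always commute with $\Pi$, so this is the condition $[D_B,\Pi]=0$ of [GTV]. On $\mathscr H$, the operator $D_C^2$ is the twisted Hodge Laplacian of the cone,
$$\Delta_C=r^{-2}\bigl(L-(r\partial_r+\tfrac n2-1)^2\bigr).\tag{1.1}$$
Here $L$ is a self-adjoint elliptic operator of second order on $B$, compare [GS, §2.2]. It is non-negative because $\Delta_C$ is. The indicial family of [GTV] is $L-\lambda^2$, and their condition that it be invertible for $\lambda\in[-1,1]$ reads as follows.

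**Assumption 1.4.** $\nu:=(\min\operatorname{spec}L)^{1/2}>1$. (If $\mathscr H=0$, let $\nu$ be any number greater than $1$.)

**Assumption 1.5.** $b\ge2$.

**Theorem 1.6** ([GTV]). *Under Assumptions 1.1–1.5, the kernel of $R(k)$ lifts to the space $M^2_{k,\phi}$ as a polyhomogeneous distribution with a conormal singularity at the diagonal.*

The detailed version is Theorem 5.4. It contains all assertions of the detailed main theorem of [GTV], with one correction. The index sets at $\mathrm{lb}_0$ and $\mathrm{rb}_0$ are stated there to be positive. We show that this holds exactly when the $L^2$ harmonic forms decay fast enough, and §5.4 gives an example where it fails.

The proof applies without change to coefficients in a flat Hermitian bundle. It also applies in a single form degree, with Assumption 1.4 imposed in that degree only.

### 1.3. Key points of the proof

We regard the kernel as the solution of an equation in the left variable $p$, with the right variable $p'$ and $k$ as parameters.

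1. After a perturbation of finite rank, $\Delta$ satisfies a Hardy inequality, both at infinity and around the pole $p'$. Commutators turn this into an estimate on conormal sections, uniform in $(p',k)$.
2. The radial vector field of a boundary face commutes with the equation up to a term vanishing at that face. The estimate therefore shows that the solution has a leading part there. We subtract the leading parts, divide by a power of a parameter, and repeat.
3. The exponents, the leading terms and the splitting are read off afterwards from the equation.

We never compose two polyhomogeneous kernels, so no triple space is needed. We also use neither a Fredholm parametrix at $k=0$ nor the theorem for conic ends. The only pseudodifferential input is the symbolic parametrix of Mazzeo and Melrose [MM].

The tools have precedents. Hardy inequalities are used at low energy in [VW] and [BH], estimate (3.4) is Carron's non-parabolicity at infinity [Ca], and the weights are Agmon's [Ag]. The closest model for §3.3 is the work of Melrose and Zhu [MZ] on degenerating Riemann surfaces, where tangential vector fields are commuted through a Dirichlet form. The description of expansions by radial vector fields and the Mellin argument are due to Melrose [Me]. Removing leading terms face by face is the principle of compound asymptotic expansions [MNP].

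### 1.4. Structure of the paper

Section 2 fixes coordinates and function spaces. Section 3 proves the uniform estimate, and Section 4 deduces polyhomogeneity. Section 5 identifies the terms of the expansion and proves the main theorem.

## 2. The resolvent space and conormal sections

### 2.1. The $\phi$-double space

Near the boundary write $p=(x,y,z)$, with $y$ in the base and $z$ in the fibre. The space $M^2_\phi$ of [MM] arises from $\overline M^2$ by blowing up $\partial M\times\partial M$, and then the set $\{x/x'=1,\ y=y'\}$ in the new face. Its faces are $\mathrm{lb},\mathrm{rb},\mathrm{bf},\mathrm{ff}$. Near $\mathrm{ff}$ we use the coordinates $z$, $p'$ and
$$Z=(r-r',\ r'\exp_{y'}^{-1}y)\in\mathbb R^n,$$
identifying $F_y$ with $F_{y'}$ by horizontal transport.

The faces $\mathrm f=\mathrm{lb},\mathrm{rb},\mathrm{ff}$ are pairwise disjoint. Near $\mathrm{bf}\cap\mathrm f$, defining functions $(\sigma,\tau)$ of $(\mathrm{bf},\mathrm f)$ are, respectively,
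$$(x',\,x/x'),\qquad (x,\,x'/x),\qquad (1/|Z|,\ x'|Z|).$$
The words "fibre" and "vertical" refer to the left factor. All cutoffs and defining functions are chosen constant on the fibres.

Let $\zeta$ be a smooth function of $(x'Z,x')$ with small support, equal to $1$ near the origin. Put
$$\ell=\zeta\langle Z\rangle+(1-\zeta)r,\qquad \mathsf d=\zeta\langle Z\rangle+(1-\zeta)(r+r').$$
Thus $\ell\ge1$ is the length scale at $p$, and $\mathsf d$ measures the distance from $p$ to $p'$. Up to smooth positive factors,
$$\ell^{-1}=\rho_{\mathrm{bf}}\rho_{\mathrm{lb}},\qquad \mathsf d^{-1}=\rho_{\mathrm{bf}}\rho_{\mathrm{lb}}\rho_{\mathrm{rb}},\qquad x\ell=\rho_{\mathrm{ff}}.$$
The gradient of $\mathsf d$ in $p$ is bounded.

Let $\mathcal V$ be the space of b-vector fields on $M^2_\phi$ that differentiate in $p$ only. Near $\mathrm{ff}$ it is spanned by $\ell\partial_Z$ and $\partial_z$. Elsewhere it is spanned by the b-vector fields $\mathcal V_b$ of the left factor. Hence $\ell^{-n}\mathrm{dvol}$ is a b-density in $p$, and
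$$\mathcal V_\phi\subset\mathcal V,\qquad x\mathcal V_b\subset\ell^{-1}\mathcal V.\tag{2.1}$$
We write $\mathrm{Diff}^j(\mathcal V)$ for the operators of order at most $j$ in $\mathcal V$ with coefficients smooth on $M^2_\phi$. The coefficients may be endomorphisms or, over the collar, fibrewise smoothing operators such as $\Pi$.

### 2.2. The space $M^2_{k,\phi}$

The space $Y=M^2_{k,\phi}$ arises from $M^2_\phi\times[0,k_0]$ by blowing up $\mathrm{bf}\times\{0\}$, and then the three sets $\mathrm f\times\{0\}$. The new faces are $\mathrm{bf}_0$ and $\mathrm f_0$. The lift of $\{k=0\}$ is called $\mathrm{zf}$, and the lift of $\mathrm{ff}$ is called $\mathrm{sc}$. Near $\mathrm{bf}\cap\mathrm f$ there are three charts.

| region | boundary defining functions |
|---|---|
| $k\lesssim\sigma\tau$ | $\rho_{\mathrm{bf}_0}=\sigma,\quad\rho_{\mathrm f_0}=\tau,\quad\rho_{\mathrm{zf}}=k/\sigma\tau$ |
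| $\sigma\tau\lesssim k\lesssim\sigma$ | $\rho_{\mathrm{bf}_0}=\sigma,\quad\rho_{\mathrm f_0}=k/\sigma,\quad\rho_{\mathrm f}=\sigma\tau/k$ |
| $\sigma\lesssim k$ | $\rho_{\mathrm{bf}_0}=k,\quad\rho_{\mathrm{bf}}=\sigma/k,\quad\rho_{\mathrm f}=\tau$ |

Away from this corner one sets $\sigma$ or $\tau$ equal to $1$. In [GTV] the corners of $\overline M^2\times[0,k_0]$ are blown up first and the fibre diagonals last, which yields the same charts.

Only boundary faces have been blown up. So the b-vector fields of $M^2_\phi\times[0,k_0]$ span those of $Y$. Moreover, on $Y$,
$$m:=1+k\mathsf d\asymp(\rho_{\mathrm{bf}}\rho_{\mathrm{lb}}\rho_{\mathrm{rb}})^{-1}.$$

The parameters $(p',k)$ range over $T=[\overline M\times[0,k_0];\partial M\times\{0\}]$. Over a compact subset $\Omega\subset M$ of the left factor, $Y=\Omega\times T$. The space $T$ has faces $\mathrm z,\mathrm t,\mathrm s$. We choose defining functions that equal $k/x'$, $k+x'$ and $x'/k$ near the respective face. The charts give
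$$\rho_{\mathrm z}=\rho_{\mathrm{zf}}\rho_{\mathrm{lb}_0},\qquad \rho_{\mathrm t}=\rho_{\mathrm{rb}_0}\rho_{\mathrm{bf}_0}\rho_{\mathrm{ff}_0},\qquad \rho_{\mathrm s}=\rho_{\mathrm{sc}}\rho_{\mathrm{bf}}\rho_{\mathrm{rb}},\tag{2.2}$$
up to smooth positive factors.

Our sections will vanish to infinite order at $\mathrm{bf},\mathrm{lb},\mathrm{rb}$. By (2.2), the other six faces form three *families*:
$$\{\mathrm{zf},\mathrm{lb}_0\},\qquad\{\mathrm{rb}_0,\mathrm{bf}_0,\mathrm{ff}_0\},\qquad\{\mathrm{sc}\}.$$
Two faces of the same family meet only in the three *necks* $\mathrm{zf}\cap\mathrm{lb}_0$, $\mathrm{rb}_0\cap\mathrm{bf}_0$ and $\mathrm{ff}_0\cap\mathrm{bf}_0$.

Near each of the six faces $H$ we use the following radial vector field.

| $H$ | $\vartheta_H$ |
|---|---|
| $\mathrm{zf}$ | $k\partial_k$ |
| $\mathrm{lb}_0$ | $k\partial_k+x\partial_x$ |
| $\mathrm{rb}_0$ | $k\partial_k+x'\partial_{x'}$ |
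| $\mathrm{bf}_0$ | $k\partial_k+x\partial_x+x'\partial_{x'}$ |
| $\mathrm{ff}_0$ | $k\partial_k+x'\partial_{x'}$ at fixed $Z$ |
| $\mathrm{sc}$ | $x'\partial_{x'}$ at fixed $Z$ |

In every chart, $\vartheta_H=\rho_H\partial_{\rho_H}$. Its flow maps fibres to fibres and defines a collar of $H$. We trivialize the bundles along this flow, and cut $\vartheta_H$ off at the edge of the collar.

### 2.3. Expansions at a single face

Let $\rho_{\rm tot}$ be the product of the six defining functions. Let $\mathcal A$ be the space of sections $U$, smooth on $M\times M\times(0,k_0]$, such that
$$W_1\cdots W_jU=O(\rho_{\rm tot}^{-\delta}m^{-N})$$
for all b-vector fields $W_i$ on $Y$, all $\delta>0$ and all $N$. A *weight* is a product $w=\prod\rho_H^{a_H}$ over the six faces.

We say that $U\in w\mathcal A$ *expands at* $H$ if there is a weight $w'$ with the following property: for every $N$, some polynomial $q\ne0$ satisfies $q(\vartheta_H)U\in\rho_H^Nw'\mathcal A$. The same definition applies to sections on a face. We recall the standard link with polyhomogeneity.

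**Lemma 2.1.** *Let $U\in w\mathcal A$.*

*(a) Suppose $q(\vartheta_H)U\in\rho_H^\beta w\mathcal A$ with $q\neq0$ and $\beta>0$. Then near $H$, modulo $\rho_H^\beta w\mathcal A$, the section $U$ is a finite sum of terms $\rho_H^\gamma(\log\rho_H)^jU_{\gamma j}\in w\mathcal A$. Here $a_H\le\operatorname{Re}\gamma<a_H+\beta$, and the $U_{\gamma j}$ are sections on $H$.*

*(b) If $U$ expands at $H$, one may take $w'=w$.*

*(c) If $U$ expands at $H$ and $H'$, the coefficients $U_{\gamma j}$ expand at $H\cap H'$. In particular, a section that expands at all six faces is polyhomogeneous on $Y$.*

*Proof.* (a) Invert each factor $\vartheta_H-\gamma$ of $q(\vartheta_H)$ by integration. Integrate from $\rho_H=0$ if $\operatorname{Re}\gamma<a_H+\beta$, and from the edge of the collar otherwise. This gives a solution in $\rho_H^\beta w\mathcal A$, which differs from $U$ by a solution of the homogeneous equation.

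(b) A section in both $w\mathcal A$ and $\rho_H^Nw'\mathcal A$ lies in $\rho_H^{\theta N}w^{1-\theta}w'^\theta\mathcal A$ for $0<\theta<1$. Choose $\theta$ small, then $N$ large, and apply (a). We obtain an expansion to any given order, with the weight $w$ at the other faces up to an arbitrarily small loss. The expansion is unique, and $\mathcal A$ permits such a loss. Now let $q$ annihilate the terms of the expansion.

(c) Let $q(\vartheta_{H'})U\in\rho_{H'}^Nw\mathcal A$. In a chart the two radial fields commute, so this section expands at $H$ with coefficients $q(\vartheta_{H'})U_{\gamma j}$. By (b), these coefficients carry the factor $\rho_{H'}^N$. The last claim follows by induction on the dimension. ∎

## 3. The Hodge Laplacian and the uniform estimate

### 3.1. Structure of the operator

Extend $g_0$ to a metric on $M$. Let $J=1+O(x^2)$ be the positive bundle map that is an isometry from $L^2(g)$ to $L^2(g_0)$. We replace $D$ by $JDJ^{-1}$ and use $g_0$ for all inner products. This conjugation is undone at the end of §5.3.

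**Lemma 3.1.** *On the collar,*
$$D=D_F+D_C+x^2\Theta,\qquad \Delta=\Delta_F+xN_1+D_C^2+x^2\Phi.\tag{3.1}$$
*Here $D_C\in x\mathrm{Diff}^1_b$, $\Theta\in\mathrm{Diff}^1_\phi$ and $\Phi\in\mathrm{Diff}^2_\phi$. The operator $N_1$ is vertical of order at most one. Moreover $N_1\Pi=\Pi N_1=0$ and $\Pi\Phi\Pi\in x\,\Pi\,\mathrm{Diff}^2_b\,\Pi$.*

*Proof.* The term $d_R$ replaces one vertical factor of a form by two factors $dy=x\cdot(dy/x)$. So it is $x^2$ times an endomorphism. The perturbation $h$ and the conjugation contribute terms in $x^2\mathrm{Diff}^1_\phi$. This gives the formula for $D$.

Write $d_C=dr\wedge\partial_r+\sum dy^a\wedge\mathcal L_a$, where $\mathcal L_a$ is the Lie derivative along the horizontal lift of $\partial_{y^a}$. The operator $D_F$ commutes with $\partial_r$ and anticommutes with $dr\wedge$ and $dy^a\wedge$. Hence $\{D_F,d_C\}=\sum dy^a\wedge[\mathcal L_a,D_F]$. Adding the adjoint gives $\{D_F,D_C\}=xN_1$ with $N_1$ vertical of order at most one.

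Finally, $x^2\Phi=\{D_F+D_C,x^2\Theta\}+(x^2\Theta)^2$. The remaining claims follow from $D_F\Pi=\Pi D_F=0$ and Assumption 1.3. ∎

Let $\chi(x)$ be a cutoff to the collar, equal to $1$ near $x=0$. Let $N_F$ be $\Delta_F+xN_1$ times a cutoff of the same kind supported in $\{\chi=1\}$. By (2.1),
$$\Delta\in N_F+\ell^{-2}\mathrm{Diff}^2(\mathcal V),\qquad N_F=\Pi^\perp N_F\Pi^\perp.\tag{3.2}$$
In the coordinates near $\mathrm{ff}$, the leading part of $D_C^2$ is the Euclidean Laplacian $\Delta_Z$:
$$\ell^2(D_C^2-\Delta_Z)\in\rho_{\mathrm{ff}}\mathrm{Diff}^2(\mathcal V).\tag{3.3}$$

### 3.2. The energy inequality

Put
$$\|u\|_0^2=\|xu\|^2_{H^1_b}+\|\Pi^\perp u\|^2_{H^1(F)},\qquad\|u\|_k^2=\|u\|_0^2+k^2\|u\|^2.$$
All norms are taken with respect to $\mathrm{dvol}$. The term $\|\Pi^\perp u\|_{H^1(F)}$ is integrated over the collar and involves vertical derivatives only. Let $\mathcal D$ be the completion of $C_c^\infty$ in $\|\cdot\|_0$. By (3.1), $D:\mathcal D\to L^2$ is bounded.

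**Proposition 3.2.** *The kernel of $D$ on $\mathcal D$ has finite dimension and contains all $L^2$ harmonic forms. Let $\psi=(\psi_j)$ be a basis of it, and choose $v=(v_j)$ in $C_c^\infty$ with $\langle\psi_i,v_j\rangle=\delta_{ij}$. Then*
$$\|u\|_0^2\lesssim\|Du\|^2+|v^*u|^2,\qquad u\in\mathcal D,$$
*where $v^*u=(\langle u,v_j\rangle)_j$.*

*Proof.* First let $u$ be supported in $\{x<x_1\}$, with $x_1$ small. The operator $D_0=D_F+D_C$ commutes with $\Pi$, so we may treat the two components separately.

If $u=\Pi u$, put $\tilde u=r^{n/2-1}u$. By (1.1) and the positivity of $L$,
$$\|D_0u\|^2=\int\bigl(\|r\partial_r\tilde u\|^2+\langle L\tilde u,\tilde u\rangle\bigr)\frac{dr}r\gtrsim\|u\|_0^2.$$
If $u=\Pi^\perp u$, then
$$\|D_0u\|^2\ge\|D_Fu\|^2+\langle xN_1u,u\rangle\gtrsim\|u\|^2_{H^1(F)}.$$
Uniform ellipticity of $D_0$ then bounds all first $\phi$-derivatives of $u$, and hence $\|u\|_0$.

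The term $\|x^2\Theta u\|\lesssim x_1\|u\|_0$ can be absorbed. A cutoff and the interior elliptic estimate now give, for some compact $\Omega\subset M$ and all $u\in\mathcal D$,
$$\|u\|_0\lesssim\|Du\|+\|u\|_{L^2(\Omega)}.\tag{3.4}$$

By Rellich's theorem, the kernel has finite dimension. If the asserted inequality failed, there would be a sequence with $\|u_j\|_0=1$, $Du_j\to0$ and $v^*u_j\to0$. By (3.4), a subsequence would converge to a nonzero element of the kernel annihilated by $v^*$, which is impossible.

Since $M$ is complete, an $L^2$ harmonic form is killed by $D$ and is a limit of test forms in the graph norm of $D$. So it lies in $\mathcal D$ by (3.4). ∎

We set
$$V=vv^*,\qquad P=\Delta+V+k^2,\qquad G=P^{-1},$$
so that $\|u\|_k^2\lesssim\langle Pu,u\rangle$. The two components of a form scale differently, and we compensate for this with
$$S=1+\chi\,(\ell-1)\Pi.$$
Near the boundary, $S=\ell\,\Pi+\Pi^\perp$. Uniformly in $p'$, and for each $X\in\mathcal V$,
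$$\|\ell^{-1}u\|+\|\ell^{-1}\nabla_Xu\|+\|S^{-1}u\|\lesssim\|u\|_0.\tag{3.5}$$

Indeed, $\ell=r$ off the support of $\zeta$. On the support, Hardy's inequality in $Z\in\mathbb R^n$, valid because $n\ge3$, gives
$$\bigl\||Z|^{-1}\zeta u\bigr\|\lesssim\|\partial_Z(\zeta u)\|\lesssim\|xu\|_{H^1_b}.$$
This bounds the first term of (3.5). The other two follow, since vertical derivatives of $\Pi u$ are bounded fibrewise by $u$.

### 3.3. The estimate on conormal sections

Define the rescaled operator, acting in the left variable,
$$A=\ell^{n/2}\,S\,P\,S\,\ell^{-n/2}.$$
By (3.2), $A$ is the sum of an element of $\mathrm{Diff}^2(\mathcal V)$, the term $k^2S^2$, and a smoothing term acting within a compact set of the left factor. The function $k\ell$ is smooth on $Y$, apart from poles at $\mathrm{bf}$ and $\mathrm{lb}$. These poles are harmless because of the factor $m^{-N}$ in the definition of $\mathcal A$.

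Thus $A$ preserves each space $w\mathcal A$, as well as the property of expanding at a face. It also commutes with all functions of $(p',k)$.

**Proposition 3.3.** *There is $\eta\in(0,1)$ such that $A:w\mathcal A\to w\mathcal A$ is bijective whenever all exponents of $w$ satisfy $|a_H|\le\eta$.*

*Proof.* **Step 1: Weights.** Let $\omega>0$ be constant on the fibres, with $|d\log\omega|\le\epsilon(k+\ell^{-1})$. We have
$$\operatorname{Re}\langle\Delta u,\omega^2u\rangle=\|D(\omega u)\|^2-\|[D,\omega]u\|^2.$$
By (3.5), the last term is $O(\epsilon^2)\|\omega u\|_k^2$. On the support of $v$, the function $\omega$ is constant up to a factor $1+O(\epsilon)$. Hence
$$\operatorname{Re}\langle Vu,\omega^2u\rangle=|v^*(\omega u)|^2+O(\epsilon)\|\omega u\|_k^2.$$
For small $\epsilon$, Proposition 3.2 therefore gives, uniformly in $(p',k)$,
$$\|\omega u\|_k^2\lesssim\operatorname{Re}\langle Pu,\omega^2u\rangle.\tag{3.6}$$

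Apply this first to bounded truncations of $(1+\epsilon'kr)^N$, with $\epsilon'$ small. With elliptic regularity, it shows that $G$ preserves Schwartz sections for each $k>0$. So $A$ is bijective on sections that are Schwartz in $p$ and smooth in $(p',k)$. It remains to estimate the solution, and all integrations by parts below are justified.

**Step 2: Commutators.** The b-vector fields of $M^2_\phi\times[0,k_0]$ are spanned by finitely many fields $W$ with two properties: $W$ projects to a vector field in $(p',k)$, and $W$ maps fibres to fibres over the collar.

To see this, take $k\partial_k$ and the lifts of b-vector fields from the two factors away from $\mathrm{ff}$. Near $\mathrm{ff}$, take $\ell\partial_Z$, $\partial_z$, and the fields $x'\partial_{x'},\partial_{y'},\partial_{z'}$ at fixed $Z$. Patch the two lifts of each right vector field with $\zeta$.

Let $\widetilde W$ be $\nabla_W$ with its off-diagonal part $\Pi\nabla_W\Pi^\perp+\Pi^\perp\nabla_W\Pi$ removed near $\operatorname{supp}\chi$. The part removed lies in $\mathrm{Diff}^0(\mathcal V)$, and $\widetilde W$ commutes with $\Pi$ there.

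Consider operators of the form
$$O=\ell^{-2}P'+\Pi^\perp N'\Pi^\perp+ck^2+V'.$$
Here $P'\in\mathrm{Diff}^2(\mathcal V)$, the operator $N'\in\mathrm{Diff}^2(\mathcal V)$ is vertical and supported in $\{\chi=1\}$, and $c$ is a constant. The operator $V'$ is smoothing, is supported in a fixed compact set, and depends smoothly on $p'\in\overline M$.

This class contains $P$, by (3.2). It is preserved by commutation with $\widetilde W$, because $[W,\mathcal V]\subset\mathcal V$ and $W$ maps fibres to fibres. One integration by parts and (3.5) give
$$|\langle Ou,\omega^2u'\rangle|\lesssim\|\omega u\|_k\|\omega u'\|_k.$$

For a product $\widetilde W^\alpha$ of such fields, we thus have
$$P\widetilde W^\alpha u=\widetilde W^\alpha Pu+\sum_{|\beta|<|\alpha|}O_\beta\widetilde W^\beta u.$$
By (3.5), (3.6) and induction on $|\alpha|$,
$$\|\omega S^{-1}\widetilde W^\alpha u\|\lesssim\|\omega\widetilde W^\alpha u\|_k\lesssim\sum_{|\beta|\le|\alpha|}\|\omega S\widetilde W^\beta Pu\|.$$
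Conjugation by $S$ or by a power of $\ell$ changes $\widetilde W$ only by an element of $\mathrm{Diff}^0(\mathcal V)$. Putting $u=S\ell^{-n/2}U$, we obtain
$$\|\omega\widetilde W^\alpha U\|_{L^2(\ell^{-n}\mathrm{dvol})}\lesssim\sum_{|\beta|\le|\alpha|}\|\omega\widetilde W^\beta AU\|_{L^2(\ell^{-n}\mathrm{dvol})}.\tag{3.7}$$

**Step 3: Pointwise bounds.** Take
$$\omega=w^{-1}\rho_{\rm tot}^\delta(1+\epsilon'k\mathsf d)^N.$$
By (2.1), $|d_p\log\rho_H|\lesssim\ell^{-1}$. So $\omega$ is admissible in Step 1 once $\eta$, $\delta$ and $\epsilon'N$ are small. We have $\rho_{\rm tot}\lesssim k$ and
$$\int_M m^{-2}\ell^{-n}\,\mathrm{dvol}\lesssim1+|\log k|.$$
Hence the right side of (3.7) is bounded if $AU\in w\mathcal A$. The measure is a b-density, so Sobolev embedding on unit boxes in logarithmic coordinates gives $U\in w\mathcal A$. ∎

## 4. From the uniform estimate to polyhomogeneity

Taylor's formula in the collar of a face $H$ gives
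$$A=A_H+\rho_HA',\qquad[\vartheta_H,A_H]=0.$$
Here $A_H$ acts on sections on $H$, and $A'$ preserves every $w\mathcal A$. We do not have to invert $A_H$. We need only the following regularity statement at the necks.

**Lemma 4.1.** *Let $H\cap H'$ be a neck, and let $U$ be a conormal section on $H$, with some weight. If $A_HU$ expands at $H\cap H'$, then so does $U$.*

*Proof.* At a neck, $x$, $\ell^{-1}$ and $k\ell$ all vanish. By (3.2), the blocks of $A$ that are off-diagonal with respect to $\Pi$ vanish there too, and the block on $\mathscr C$ reduces to $\Delta_F$.

At the first two necks $\ell=r$. By Lemma 3.1 and (1.1), the block on $\mathscr H$ reduces to $L-(r\partial_r)^2$. At the third neck $\ell\sim|Z|$, and by (3.3) it reduces to $\Delta_{\mathbb S^b}+(\frac n2-1)^2-(|Z|\partial_{|Z|})^2$.

So in each case, with $t=\rho_{H'}$,
$$A_H=A_0+tA'',\qquad A_0=\bigl(L'-(t\partial_t)^2\bigr)\oplus\Delta_F|_{\mathscr C}.$$
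Here $A''$ is a b-operator with smooth coefficients, and $L'$ is a positive elliptic operator on $B$ or $\mathbb S^b$. All remaining variables, including the other defining functions, enter only as parameters.

The Mellin transform of $A_0$ has a meromorphic inverse on smooth sections. Its poles lie at $\pm\sqrt{\operatorname{spec}L'}$, independently of the parameters. It is polynomially bounded in vertical strips away from the poles.

Suppose $U$ has an expansion in $t$ with remainder of order $N$, which is true for very negative $N$. Then $A_0U=A_HU-tA''U$ has an expansion with remainder of order $N+1$. Cut off to small $t$, take the Mellin transform and shift the contour. This gives the same conclusion for $U$, with unchanged estimates in the parameters. The lemma follows by induction. ∎

**Proposition 4.2.** *If $U\in\mathcal A$ and $AU$ expands at all six faces, then so does $U$.*

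*Proof.* Fix one of the three families. Let $\rho$ be the corresponding function of $(p',k)$ in (2.2). Let $\mathcal P$ be the space of sections that expand at every face of this family. It is preserved by $A$ and by multiplication with powers of $\rho$. We claim that
$$U\in\mathcal A,\quad AU\in\mathcal P\qquad\Longrightarrow\qquad U\in\mathcal P+\rho^\eta\mathcal A.\tag{4.1}$$

We treat the faces of the family one after another. Let $H$ be the next face, and let $w$ be the product of the factors $\rho_{H'}^\eta$ over the faces already treated. Assume that $U\in w\mathcal A$ and $E=AU\in\mathcal P$.

*The solution has a leading part at $H$.* By Lemma 2.1(b), there is $q\neq0$ with $q(\vartheta_H)E\in\rho_H^\eta w\mathcal A$. The commutator $[A,q(\vartheta_H)]$ carries a factor $\rho_H$, so
$$A\,q(\vartheta_H)U\in\rho_H^\eta w\mathcal A.$$
Proposition 3.3 gives $q(\vartheta_H)U\in\rho_H^\eta w\mathcal A$.

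Since $\vartheta_H\rho=\rho$ near $H$, we may write the expansions of Lemma 2.1(a) in powers of $\rho$. Modulo $\rho_H^\eta w\mathcal A$, the sections $U$ and $E$ are then equal near $H$ to finite sums
$$U_H=\sum\rho^\gamma(\log\rho)^jU_{\gamma j},\qquad E_H=\sum\rho^\gamma(\log\rho)^jE_{\gamma j},\qquad 0\le\operatorname{Re}\gamma<\eta.$$

*The leading part lies in $\mathcal P$.* The operator $A_H$ commutes with $\rho$, and $\eta<1$. Comparing coefficients in $AU=E$ therefore gives
$$A_HU_{\gamma j}=E_{\gamma j}.$$
By Lemma 2.1(c), $E_{\gamma j}$ expands at each neck contained in $H$. By Lemma 4.1, so does $U_{\gamma j}$. Hence $U_H$, cut off to the collar of $H$, lies in $\mathcal P$.

Subtracting it from $U$ replaces $w$ by $\rho_H^\eta w$ and keeps $AU$ in $\mathcal P$. After the last face, we have (4.1).

*Iteration.* Write $U=U_1+\rho^\eta U'$ with $U_1\in\mathcal P$ and $U'\in\mathcal A$. Since $A$ commutes with $\rho$,
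$$AU'=\rho^{-\eta}(AU-AU_1)\in\mathcal P.$$
So (4.1) applies to $U'$ as well. By induction, $U\in(\mathcal P\cap\mathcal A)+\rho^{j\eta}\mathcal A$ for every $j$. Lemma 2.1(b) now gives $U\in\mathcal P$. This holds for each of the three families. ∎

## 5. The low energy resolvent, proof of the main theorem

For an index set $\mathcal E$, we write $\mathcal E\ge a$ if all exponents have real part at least $a$, with no logarithm in case of equality. The phrase *order at least $a$* allows logarithms. Kernels are taken with respect to $\mathrm{dvol}(p')$.

### 5.1. The perturbed resolvent

We use the symbolic parametrix of [MM]. It is a family $Q\in\Psi^{-2}_\phi$, smooth in $k\in[0,k_0]$, such that $1-(\Delta+k^2)Q$ is a smooth family in $\Psi_\phi^{-\infty}$. The kernel of $Q$ is conormal to the lifted diagonal of $M^2_\phi$, smoothly up to $\mathrm{ff}$. We may take $Q$ symmetric and supported near that diagonal. Near the diagonal, $Y$ is locally the product of $T$ with the transversal variables, so $Q$ lifts to a conormal distribution on $Y$.

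The kernel $e=1-PQ$ is smooth on $Y$ and supported where $\mathsf d$ is bounded. We have
$$G=Q+u,\qquad u=Ge=S\ell^{-n/2}A^{-1}\ell^{n/2}Se.$$
By Propositions 3.3 and 4.2, *the kernel $u$ is polyhomogeneous on $Y$ and vanishes to infinite order at $\mathrm{bf},\mathrm{lb},\mathrm{rb}$.* By (3.5) and (3.6) with $\omega=1$,
$$\sup_{p',k}\|u(\cdot,p',k)\|_k<\infty.\tag{5.1}$$

The same argument applies to a compactly supported source. Fixing $p'$, we find for each $\varphi\in C_c^\infty$ that $G\varphi$ is polyhomogeneous on $T$, now taken in the variables $(p,k)$. It vanishes to infinite order at $\mathrm s$ and is bounded in $\mathcal D$.

**Lemma 5.1.** *Let $f$ be polyhomogeneous on $T$ and locally bounded on $M$ as $k\to0$. Suppose that $Pf$ has order at least $\beta+2$ at $\mathrm t$, where $\beta\le\frac n2+\nu-1$. Then $f$ has order at least $\beta$ at $\mathrm t$.*

*Proof.* Expand $f$ at $\mathrm t$ in terms $k^\gamma(\log k)^jf_{\gamma j}(s,y,z)$, where $s=kr$. Suppose that the least value of $\operatorname{Re}\gamma$ is smaller than $\beta$, and consider the terms with this value.

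By (3.1), the equation at order $\gamma$ gives $\Delta_Ff_{\gamma j}=0$. Its $\Pi$-component at order $\gamma+2$ then gives $(\Delta_C+1)f_{\gamma j}=0$.

The coefficient $f_{\gamma j}$ grows at most polynomially as $s\to\infty$. By (1.1), its component in an eigenspace of $L$ with eigenvalue $\nu'^2$ is therefore a multiple of $s^{1-n/2}K_{\nu'}(s)$. This Bessel function has size $s^{1-n/2-\nu'}$ as $s\to0$.

On the other hand, boundedness at $\mathrm z$ gives $f_{\gamma j}=O(s^{-\operatorname{Re}\gamma-\delta})$ for all $\delta>0$. Since $\operatorname{Re}\gamma<\frac n2+\nu'-1$, every component vanishes. This is a contradiction. ∎

In particular, since $\nu>1$, there is $\delta>0$ such that
$$|G\varphi|\le C_\varphi\,x^{n/2+\delta}\quad\text{uniformly in }k,\qquad\varphi\in C_c^\infty.\tag{5.2}$$

**Proposition 5.2.** *The kernel $u$ has index set $\ge0$ at $\mathrm{zf}$, and order at least $\frac n2+\nu-1$ at $\mathrm{lb}_0$ and $\mathrm{rb}_0$. At the other three faces, $G$ has the following leading terms.*

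- *At $\mathrm{sc}$, with exponent $0$: the kernel of $(\Delta_Z+\Delta_F+k^2)^{-1}$.*
- *At $\mathrm{ff}_0$, with exponent $0$: the fundamental solution of $\Delta_Z+\Delta_F$ that decays as $|Z|\to\infty$.*
- *At $\mathrm{bf}_0$: $k^{n-2}$ times the kernel of $(\Delta_C+1)^{-1}\Pi$, in the variables $kr$, $kr'$.*

*All other exponents at these three faces have strictly larger real part.*

*Proof.* The claim at $\mathrm{zf}$ follows from (5.1). The claim at $\mathrm{lb}_0$ is Lemma 5.1 with $p'$ fixed, and the claim at $\mathrm{rb}_0$ follows by symmetry.

If a polyhomogeneous section converges weakly on the interior of a face, then its expansion there consists of the limit and of terms with $\operatorname{Re}\gamma>0$. So it suffices to find weak limits.

At $\mathrm{sc}$ and $\mathrm{ff}_0$, by (5.1) and (3.5), every sequence approaching the face has a subsequence along which $u$ converges weakly. The limit lies in $\langle Z\rangle L^2(\mathbb R^n\times F)$. By (3.1) and (3.3) it solves
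$$(\Delta_Z+\Delta_F+k^2)u_\infty=e|_{\mathrm{ff}},$$
with $k=0$ in the case of $\mathrm{ff}_0$. The Fourier transform shows that a tempered solution of the homogeneous equation is a polynomial in $Z$. No nonzero polynomial lies in $\langle Z\rangle L^2$, so the limit is unique. The stated fundamental solutions, minus $Q|_{\mathrm{ff}}$, lie in this space and solve the same equation.

For $\mathrm{bf}_0$, let $\varphi$ be a test form on $(0,\infty)\times\partial M$, and put $\varphi_k=k^{n/2}\varphi(kr,y,z)$. This rescaling preserves the $L^2$ norm. We have $\|k^2G\|\le1$, and the energy inequality gives $\|k^2G\,\Pi^\perp\chi\|=O(k)$. If $\varphi=\Pi\varphi$, then Lemma 3.1 gives, in $L^2$,
$$k^{-2}P\varphi_k=\bigl((\Delta_C+1)\varphi\bigr)_k+\Pi^\perp O(1)+O(k).$$
Hence $k^2G\bigl((\Delta_C+1)\varphi\bigr)_k=\varphi_k+O(k)$.

The forms $(\Delta_C+1)\varphi$ are dense in the $\mathscr H$-valued $L^2$ forms, because the Bessel solutions above are not square integrable when $\nu'\geq1$. So the rescaled operator $k^2G$ converges strongly to $(\Delta_C+1)^{-1}\Pi$. The rescaling of the volume form accounts for the factor $k^n$. ∎

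### 5.2. Removing the perturbation

Let $\Psi=Gv$. It is bounded in $\mathcal D$. By Proposition 3.2, $\psi$ is the only weak solution in $\mathcal D$ of $(\Delta+V)\psi=v$. So $\Psi\to\psi$ weakly as $k\to0$.

Thus $\psi$ is the leading coefficient of $\Psi$ at $\mathrm z$. It is polyhomogeneous, of order at least $\frac n2+\nu-1$. By (5.2), $\Psi\to\psi$ in $L^2$. Consequently $\psi$ is a basis of the $L^2$ harmonic forms.

Define $\mu\ge\nu-1$ by
$$\tfrac n2+\mu=\sup\{a:\text{ every $L^2$ harmonic form is }O(x^a)\}.$$
If there are no nonzero $L^2$ harmonic forms, then $\mu=\infty$ and $R=G$.

**Lemma 5.3.** *We have*
$$R(k)=G+k^{-2}\,\Psi\,\Gamma^{-1}\Psi^*,\qquad\Gamma=\Psi^*\psi.\tag{5.3}$$
*The matrix $\Gamma^{-1}$ is polyhomogeneous in $k$ and tends to $(\psi^*\psi)^{-1}$. At $\mathrm t$, the section $\Psi$ has order at least $\frac n2+\kappa$, where $\kappa=\min(\mu,\nu+1)>0$.*

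*Proof.* From $P\psi=v+k^2\psi$ we get $\Psi=\psi-k^2G\psi$. Hence
$$1-v^*\Psi=k^2v^*G\psi=k^2\Gamma.$$
Now (5.3) is the usual formula for the inverse of the finite rank perturbation $P-vv^*$.

The last identity shows that $\Gamma$ is polyhomogeneous. Its limit is the Gram matrix $\psi^*\psi$, so its inverse is polyhomogeneous by the Neumann series.

The section $G\psi=k^{-2}(\psi-\Psi)$ is polyhomogeneous on $T$. It is locally bounded, because $\langle G\psi,\varphi\rangle=\langle\psi,G\varphi\rangle$ is bounded by (5.2). By Lemma 5.1, it has order at least $\frac n2+\min(\mu-2,\nu-1)$ at $\mathrm t$. The bound for $\Psi=\psi-k^2G\psi$ follows. ∎

### 5.3. The detailed statement and its proof

Let $K$ be the kernel of $R(k)$. In the half-density convention of [GTV], the conjugated resolvent $x^{-n/2}R(k)x^{n/2}$ is represented by
$$\widetilde K=(xx')^{-n/2}(x\ell)^nK.$$
The exponents of $K$ exceed those of $\widetilde K$ by $n$ at $\mathrm{bf}_0$, and by $n/2$ at $\mathrm{lb}_0$ and $\mathrm{rb}_0$. They agree at $\mathrm{zf}$, $\mathrm{ff}_0$ and $\mathrm{sc}$.

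**Theorem 5.4 (Main Theorem).** *Under Assumptions 1.1–1.5, $\widetilde K=K_{\rm small}+K'$, with the following properties.*

1. *$K_{\rm small}$ is conormal to the lifted diagonal, of pseudodifferential order $-2$, smoothly up to $\mathrm{zf},\mathrm{ff}_0,\mathrm{sc}$. It vanishes to infinite order at all other faces.*

2. *$K'$ is polyhomogeneous on $M^2_{k,\phi}$. Its index family $\mathcal E$ is empty at $\mathrm{bf},\mathrm{lb},\mathrm{rb}$, and*
$$\mathcal E_{\mathrm{sc}}\ge0,\qquad\mathcal E_{\mathrm{ff}_0}\ge0,\qquad\mathcal E_{\mathrm{bf}_0}\ge-2,\qquad\mathcal E_{\mathrm{zf}}\ge-2.$$
*At $\mathrm{lb}_0$ and $\mathrm{rb}_0$ it has order at least $\min(\nu-1,\mu-2)$.*

3. *With respect to $\mathscr H\oplus\mathscr C$, the blocks of $K'$ have index sets*
$$\mathcal E_{\mathrm{bf}_0}+\begin{pmatrix}0&2\\2&4\end{pmatrix},\qquad\mathcal E_{\mathrm{ff}_0}+\begin{pmatrix}0&2\\2&0\end{pmatrix},\qquad\mathcal E_{\mathrm{lb}_0}+\begin{pmatrix}0\\2\end{pmatrix},\qquad\mathcal E_{\mathrm{rb}_0}+\begin{pmatrix}0&2\end{pmatrix}.$$

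4. *The leading terms of $K$ at $\mathrm{sc},\mathrm{ff}_0,\mathrm{bf}_0$ are those listed in Proposition 5.2. At $\mathrm{zf}$ the leading term is $k^{-2}\Pi_0$, where $\Pi_0$ is the orthogonal projection onto the $L^2$ harmonic forms.*

*Proof.* **Polyhomogeneity and leading terms.** By the charts of §2.2, both projections $Y\to T$ are b-maps. So the second term in (5.3) is polyhomogeneous on $Y$. It vanishes to infinite order at $\mathrm{bf},\mathrm{lb},\mathrm{rb},\mathrm{sc}$.

Its leading term at $\mathrm{zf}$ is $k^{-2}\psi(\psi^*\psi)^{-1}\psi^*=k^{-2}\Pi_0$. In the normalization of $\widetilde K$, its orders are at least
$$\kappa-2\ \text{ at }\mathrm{lb}_0,\mathrm{rb}_0,\qquad2\kappa-2>-2\ \text{ at }\mathrm{bf}_0,\qquad n+2\kappa-2>0\ \text{ at }\mathrm{ff}_0.$$
Together with Proposition 5.2, this proves (1), (2) and (4), with $Q$ as the small part.

**The splitting at $\mathrm{bf}_0,\mathrm{lb}_0,\mathrm{rb}_0$.** Put $u'=K-Q$ and $e'=1-(\Delta+k^2)Q$. By Lemma 3.1, on the collar,
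$$(\Pi^\perp\Delta\Pi^\perp+k^2)\,\Pi^\perp u'=\Pi^\perp e'-x^2\,\Pi^\perp\Phi\,\Pi u'.\tag{5.4}$$
Near $\mathrm{bf}_0$ and $\mathrm{lb}_0$ we have $e'=0$. At these faces the operator on the left restricts to $\Delta_F$, which is injective on $\mathscr C$. So every term of least order in $\Pi^\perp u'$ must be matched by a term on the right, with the same exponent and the same power of the logarithm. Hence $\Pi^\perp u'$ satisfies the lower bound of $u'$, raised by $2$.

Since $u'$ is symmetric, the same holds for $u'\Pi^\perp$ at $\mathrm{bf}_0$ and $\mathrm{rb}_0$. Multiplying (5.4) by $\Pi^\perp$ on the right and repeating the argument gives the gain of $4$ for $\Pi^\perp u'\Pi^\perp$ at $\mathrm{bf}_0$.

**The splitting at $\mathrm{ff}_0$.** The operator $\Delta_Z+\Delta_F+k^2$ is invertible on $\mathscr C$-valued Schwartz functions, smoothly in $k\ge0$. We can therefore solve away two terms of the Taylor series of $\Pi^\perp e'\Pi$ at $\mathrm{ff}$. This gives a smooth family $Q_1=\Pi^\perp Q_1\Pi$ in $\Psi_\phi^{-\infty}$ with
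$$(\Pi^\perp\Delta\Pi^\perp+k^2)Q_1-\Pi^\perp e'\Pi\in x^2\Psi_\phi^{-\infty}.$$
By (5.4), the operator $\Pi^\perp\Delta\Pi^\perp+k^2$ maps $\Pi^\perp(u'-Q_1)\Pi$ to a kernel with index set $\ge2$ at $\mathrm{ff}_0$.

At this face the operator restricts to $\Delta_Z+\Delta_F$, which is injective on tempered $\mathscr C$-valued sections. Comparing terms of least order again, we find that $\Pi^\perp(u'-Q_1)\Pi$ has index set $\ge2$.

Now take $Q+Q_1+Q_1^*$ as the small part. By symmetry, both off-diagonal blocks of the remainder have index set $\ge2$ at $\mathrm{ff}_0$. The expansions at $\mathrm{bf}_0,\mathrm{lb}_0,\mathrm{rb}_0$ are unchanged.

At each of the four faces, let $\mathcal E$ be the union of the index sets of the blocks, shifted back by the amounts in (3). It satisfies the bounds in (2), which proves (3).

Finally, undoing the conjugation of §3.1 multiplies the kernel by $1+O(x^2)$ on the left and by $1+O(x'^2)$ on the right. This preserves (1)–(4). ∎

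Theorem 1.6 follows.

### 5.4. The exponent at the side faces

If $\mu>2$, and in particular if there are no $L^2$ harmonic forms, Theorem 5.4 gives the bound $\mathcal E_{\mathrm{lb}_0},\mathcal E_{\mathrm{rb}_0}>0$ stated in [GTV].

If $\mu\le2$, that bound is false. The function $k$ vanishes simply at $\mathrm{lb}_0$. So the leading term $k^{-2}\Pi_0$ at $\mathrm{zf}$ forces an exponent of real part $\mu-2$ into $\mathcal E_{\mathrm{lb}_0}$. For conic ends, the influence of this decay rate is already visible in [GS].

The case $\mu\le2$ does occur. On $M=\mathbb R^2\times\mathbb S^4$, with polar coordinates $(t,\theta)$ in the plane, take
$$g=dt^2+\alpha(t)^2d\theta^2+\beta(t)^2g_{\mathbb S^4}.$$
Here $\alpha,\beta$ are smooth and positive for $t>0$, with $(\alpha,\beta)=(t,1)$ for small $t$ and $(\alpha,\beta)=(1,t)$ for large $t$.

The end is the product of a circle with the exterior of a ball in $\mathbb R^5$. So $h=0$, $n=5$ and $\nu=3/2$, and all the assumptions hold. The volume form of $\mathbb S^4$ is closed and coclosed on $M$, and has length $t^{-4}$ on the end. It is therefore an $L^2$ harmonic form, and $\mu\le3/2$.
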